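\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{\bf Definition}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{example}{\bf Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{The overlap gap in the Ising mixed $p$-spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which Ising mixed $p$-spin models without external field have a Parisi measure with connected support. We attach an explicit number $\Lambda(\xi)$ to each mixture $\xi$. If $\Lambda(\xi)\le 1/5$, the support is connected at every temperature, including zero. If $\Lambda(\xi)>4$, it has a gap at all low temperatures. We also prove that concavity of $1/\xi''$ excludes gaps and that the exponent $-1$ is optimal. In particular the spherical criterion, concavity of $(\xi'')^{-1/2}$, fails for Ising spins. As a consequence, message passing finds near ground states for an explicit class of mixtures that contains a neighborhood of the Sherrington--Kirkpatrick model.
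\end{abstract}

\maketitle

\section{Introduction and main results}\label{main}

Take weights $\lambda_p\ge0$, $p\ge2$, not all zero, such that the series
\[
\xi(q)=\sum_{p\ge2}\lambda_pq^p
\]
has radius of convergence larger than one. The Ising mixed $p$-spin model is the centered Gaussian field $H_N$ on $\Sigma_N=\{-1,1\}^N$ with covariance
\[
\E H_N(\sigma^1)H_N(\sigma^2)=N\xi\Big(\frac1N\sum_{i=1}^N\sigma^1_i\sigma^2_i\Big).
\]
The case $\xi(q)=q^2/2$ is the Sherrington--Kirkpatrick (SK) model.

For an inverse temperature $\beta\in(0,\infty]$, let $\mathcal K_\beta$ be the set of nondecreasing, right-continuous, integrable functions $\gamma:[0,1)\to[0,\infty)$ with $\gamma\le\beta$. Given $\gamma\in\mathcal K_\beta$, put $T=\xi'(1)$, define $m$ on $[0,T)$ by $m(\xi'(q))=\gamma(q)$, and solve
\begin{equation}\label{pde}
u_t+\tfrac12\big(u_{xx}+m(t)u_x^2\big)=0,\qquad u(T,x)=\beta^{-1}\log(2\cosh\beta x).
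\end{equation}
The terminal value is read as $|x|$ when $\beta=\infty$. The Parisi functional is
\[
\cP_\beta(\gamma)=u(0,0)-\frac12\int_0^1q\,\xi''(q)\gamma(q)\,dq .
\]
By the Parisi formula \cite{Tal,Pan,ACground}, its minimum over $\mathcal K_\beta$ is the limit of $(\beta N)^{-1}\log\sum_\sigma e^{\beta H_N(\sigma)}$ when $\beta<\infty$, and it is $\mathrm{OPT}:=\lim N^{-1}\max H_N$ when $\beta=\infty$. The minimizer $\gamma_\beta$ is unique \cite{ACunique,CHL}. For $\beta<\infty$, the Parisi measure is the probability measure on $[0,1]$ with distribution function $\gamma_\beta/\beta$. For $\beta=\infty$, it is the measure on $[0,1)$ with distribution function $\gamma_\infty$. We write $S_\beta$ for its support.

Whether $S_\beta$ is connected matters for optimization. El Alaoui, Montanari and Sellke \cite{EMS} gave an efficient algorithm that finds near ground states under the \emph{no overlap gap} assumption $S_\infty=[0,1)$. This leaves the problem of deciding from $\xi$ whether the assumption holds.

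For spherical spins the answer is known: the zero-temperature measure has full support exactly when $(\xi'')^{-1/2}$ is strictly concave \cite{TalSph,CS}. More generally, the sign changes of $((\xi'')^{-1/2})''$ control the gaps \cite{JTbounds}. Zhou \cite{Zhou} uses the stability conditions at the two ends of a gap to find a point inside it where this function is positive, and then counts its roots by Descartes' rule of signs.

For Ising spins the functional is not explicit, and progress has been made one model at a time. The support $S_\infty$ is always infinite \cite{ACZ}, and it has a gap for pure models of even degree $p\ge4$ \cite{CGPR}. For the SK model, connectedness was proved near the critical temperature in \cite{ZhouSK}, at every positive temperature by Lopatto \cite{Lop}, and at zero temperature in \cite{HBC}; see also \cite{OAI}, and \cite{LopField} for an external field. The Gardner transitions of the pure models are established in \cite{ZhouG}, and replica symmetry breaking of arbitrary depth in \cite{AL}. To our knowledge, no mixture other than SK was known to satisfy the no overlap gap assumption, and no Ising counterpart of the spherical criterion was available.

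In this paper we carry the scheme of \cite{Zhou} over to Ising spins. This decides the problem for all mixtures up to an absolute constant, and it identifies the power of $\xi''$ that replaces $(\xi'')^{-1/2}$.

\begin{definition}[Gap]
A gap of $S_\beta$ is a nonempty open interval $(a,b)$ that is disjoint from $S_\beta$ and has $a,b\in S_\beta$.
\end{definition}

We recall in Lemma \ref{ends} that $0\in S_\beta$ and $\sup S_\infty=1$. So $S_\infty$ has no gap if and only if $S_\infty=[0,1)$.

\begin{definition}
For a mixture $\xi$, set
\[
\Lambda(\xi)=\sup_{0<q\le r<1}\ \frac{\xi'''(q)}{\xi''(q)^2}\,(1-r)\,\xi''(r)\ \in[0,\infty].
\]
For $0<q<1$, with $x_+=\max(x,0)$, set
\[
\cD(q)=2\xi'''(q)^2-\xi''(q)\xi''''(q)-\frac12\Big(\frac{3\,\xi''(q)}{5(1-q)}-\xi'''(q)\Big)_+^2 .
\]
\end{definition}

The number $\Lambda$ does not change when $\xi$ is multiplied by a constant. It is zero for the SK model and infinite when $\lambda_2=0$. The first two terms of $\cD$ equal $(\xi'')^3\,(1/\xi'')''$.

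Our main result is the following.

\begin{theorem}\label{dichotomy}
Let $\xi$ be any mixture.
\begin{enumerate}
\item If $\Lambda(\xi)\le1/5$, then $S_\beta$ has no gap for any $\beta\in(0,\infty]$.
\item If $\Lambda(\xi)>4$, then $S_\beta$ has a gap for $\beta=\infty$ and for all sufficiently large finite $\beta$.
\end{enumerate}
\end{theorem}

It follows from two local statements. The first says where a gap can lie.

\begin{theorem}\label{gap}
For every $\beta\in(0,\infty]$, each gap of $S_\beta$ contains a point $q$ with $\cD(q)>0$. In particular, no gap lies in an interval on which $1/\xi''$ is concave. If $\cD\le0$ on $(0,1)$, then
\[
S_\beta=\begin{cases}
\{0\},&\text{if }\beta^2\xi''(0)\le1,\\
[0,q_\beta]\ \text{ with }0<q_\beta<1,&\text{if }1<\beta^2\xi''(0)<\infty,\\
[0,1),&\text{if }\beta=\infty.
\end{cases}
\]
\end{theorem}

The second says where an interval of the support can lie.

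\begin{theorem}\label{interval}
Let $\beta\in(0,\infty]$. If $q>0$ is an interior point of $S_\beta$, and $r\in S_\beta$ satisfies $r\ge q$, then
\begin{equation}\label{four}
\frac{\xi'''(q)}{\xi''(q)^2}\,(1-r)\,\xi''(r)\le4 .
\end{equation}
\end{theorem}

Together they determine the exponent in the concavity criterion.

\begin{corollary}\label{exponent}
Let $\kappa>0$. The statement ``$S_\infty=[0,1)$ for every mixture such that $(\xi'')^{-\kappa}$ is concave on $(0,1)$'' holds if and only if $\kappa\ge1$. Moreover, there are mixtures for which $(\xi'')^{-1/2}$ is strictly concave and $S_\infty$ has a gap.
\end{corollary}

Following \cite{EMS}, let $\mathrm{ALG}$ be the infimum of $\cP_\infty$ over all nonnegative right-continuous $\gamma$ such that $\xi''\gamma$ is integrable and has locally bounded variation on $[0,1)$. For even $\xi$, no overlap concentrated algorithm reaches an energy per spin above $\mathrm{ALG}$ \cite{HS}.

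\begin{corollary}\label{alg}
Suppose that $\cD\le0$ on $(0,1)$, which holds if $\Lambda(\xi)\le1/5$ or if $1/\xi''$ is concave. Then for each $\varepsilon>0$ the algorithm of \cite{EMS} returns $\sigma\in\Sigma_N$ with $H_N(\sigma)\ge(1-\varepsilon)\max H_N$, with probability tending to one, using a number of gradient evaluations that does not depend on $N$. If instead $\Lambda(\xi)>4$, then $\mathrm{ALG}<\mathrm{OPT}$.
\end{corollary}

We illustrate the criteria on models with two components.

\begin{example}[The $2+p$ model]
Let $p\ge3$ and $k=p-2$, and take
\[
\xi(q)=\frac{q^2}2+\frac{\varepsilon\, q^p}{p(p-1)},\qquad\text{so that}\qquad\xi''(q)=1+\varepsilon q^k .
\]
Then $2(\xi''')^2-\xi''\xi''''=\varepsilon kq^{k-2}\big(\varepsilon(k+1)q^k-(k-1)\big)$. So there is no gap at any temperature if $\varepsilon\le(p-3)/(p-1)$. For $p=3$ and $\varepsilon\le1$ we have $\Lambda=\varepsilon$, so there is none if $\varepsilon\le1/5$.

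In the other direction, let $\varepsilon\ge e$, $q=\varepsilon^{-1/k}$ and $r=k/(k+1)$. Since $r^k\ge1/e$, we have $q\le r$ and
\[
\Lambda\ge\frac{k}{4q}\cdot\frac{\varepsilon r^k}{k+1}\ge\frac{\varepsilon}{4e}.
\]
Hence, for every $p\ge3$, the set $S_\infty$ is connected when $\varepsilon\le1/5$ and has a gap when $\varepsilon\ge44$. The weight of a $p$-spin term needed to open a gap in the SK model is therefore of order $p^{-2}$.
\end{example}

\begin{example}[Not-all-equal $4$-SAT]
The mixture associated with this predicate in \cite{JMSS} is a multiple of $6q^2+q^4$. We may take $\xi''=1+q^2$, and $1/\xi''$ is then not concave. Still, $\cD(q)\le0$ is clear for $q^2\le1/3$. For $q^2>1/3$ it follows from
\[
(1-q)\Big(2q+\sqrt{12q^2-4}\Big)\le(1-q)\big(9q-\tfrac72\big)\le\tfrac35(1+q^2).
\]
These two inequalities reduce to $148q^2-196q+65\ge0$ and $96q^2-125q+41\ge0$, and both discriminants are negative. So this model has no gap at any temperature.
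\end{example}

\begin{remark}
Our description is not complete. For $1/5<\Lambda\le4$ we decide the question only when $\cD\le0$, and we do not bound the number of gaps that meet $\{\cD>0\}$. We do not claim that the constants are optimal. However, $4$ cannot be replaced by a number below $1$: the mixtures with $\xi''=(1-aq)^{-1}$, $0<a<1$, have $\Lambda=a$ and no gap.
\end{remark}

\begin{remark}
In place of the explicit spherical formulas we prove a differential inequality, Theorem \ref{riccati}. Its proof builds on Lopatto's work on the SK model \cite{Lop}. The variables \eqref{variables}, four of the six inequalities of Lemma \ref{shape}, and a covariance identity equivalent to \eqref{identity} are taken from there. That paper shows that the function $\Gamma$ defined below has $\Gamma'''>0$ wherever $\Gamma''=0$. For any other mixture one needs a lower bound on $\Gamma'''$ at points where $\Gamma''<0$, and there one term of Lopatto's identity has the wrong sign. We control that term by a rearrangement and by the two remaining inequalities of Lemma \ref{shape}. All of these ingredients are proved below.
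\end{remark}

Section \ref{Secgap} proves the differential inequality that holds on a gap. Section \ref{Secint} proves the bounds that constrain intervals of the support. Section \ref{Secn} applies Descartes' rule to mixtures with $n$ components. The results stated above are deduced in Section \ref{Secproof}.

\section{Criteria for a gap in the Parisi measure}\label{Secgap}

Let $\beta\in(0,\infty]$, let $\gamma\in\mathcal K_\beta$ be arbitrary, and let $u$ solve \eqref{pde}. With $W$ a standard Brownian motion, define
\[
dX_t=m(t)u_x(t,X_t)\,dt+dW_t,\quad X_0=0,\qquad\Gamma(t)=\E\,u_x(t,X_t)^2 .
\]
The main estimate of the paper is the following.

\begin{theorem}\label{riccati}
On every open subinterval of $(0,T)$ on which $m$ is constant, the function $\ell=\log\Gamma'$ satisfies
\begin{equation}\label{ric}
\ell''>\frac12\Big(\ell'+\frac35\,\frac{\Gamma'}{1-\Gamma}\Big)_+^2 .
\end{equation}
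In particular, $\Gamma'$ is strictly log-convex there.
\end{theorem}

We first collect the standard facts that we use; see \cite{ACprop,CHL} and \cite[Section 3.1]{HBC}. The function $u(t,\cdot)$ is even and convex, and $u_x\to\pm1$ as $x\to\pm\infty$. For $T'<T$, each derivative $\partial_x^ku$, $k\ge1$, is bounded and continuous on $[0,T']\times\R$. If $\beta_j\to\beta$, $\gamma_j\in\mathcal K_{\beta_j}$ and $\gamma_j\to\gamma$ in $L^1$, then these derivatives converge locally uniformly on $[0,T']\times\R$, with bounds that are uniform in $j$. By Gronwall's inequality, the diffusions converge as well.

It\^o's formula gives, with the derivatives of $u$ evaluated at $(t,X_t)$,
\begin{equation}\label{ito}
\Gamma'=\E u_{xx}^2,\qquad\Gamma''=\E\big[u_{xxx}^2-2mu_{xx}^3\big].
\end{equation}
Here $\Gamma'$ is locally Lipschitz on $[0,T)$, and the second formula holds almost everywhere. In particular $\Gamma'>0$ and $\Gamma<1$ on $[0,T)$. Where $m$ is constant, $\Gamma$ is smooth and
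\begin{equation}\label{ito3}
\Gamma'''=\E\big[u_{xxxx}^2-12mu_{xx}u_{xxx}^2+6m^2u_{xx}^4\big].
\end{equation}

The minimizer is described by the first variation of the functional.

\begin{theorem}[{\cite{JTphase,CHL}, \cite[Section 6]{EMS}}]\label{criterion}
The one-sided derivative of $\cP_\beta$ at $\gamma$ in an admissible direction $\delta$ is
\[
\frac12\int_0^1\xi''(r)\big(\Gamma(\xi'(r))-r\big)\delta(r)\,dr .
\]
For $\beta=\infty$, this also holds when $\delta$ is the indicator function of an interval $[a,b)$ with $b<1$. For $\gamma=\gamma_\beta$, every point of $S_\beta$ minimizes
\[
G(q)=\int_q^1\xi''(r)\big(\Gamma(\xi'(r))-r\big)\,dr
\]
over $[0,1]$. If $\beta=\infty$, the minimum value is $0$.
\end{theorem}

The following consequences are also known \cite{ACprop,ACZ,CHL}. We include the short proof.

\begin{lemma}\label{ends}
Let $\gamma=\gamma_\beta$. Then $0\in S_\beta\subset[0,1)$ and $\sup S_\infty=1$. For every $q\in S_\beta$,
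\begin{equation}\label{stab}
\Gamma(\xi'(q))=q,\qquad\xi''(q)\,\Gamma'(\xi'(q))\le1 .
\end{equation}
\end{lemma}

\begin{proof}
If $\beta<\infty$, then $\Gamma(T)<1$. So $G$ is negative just below $1$, and $1\notin S_\beta$. At $q\in(0,1)$, the relations \eqref{stab} are the first and second order conditions for a minimum of $G$. At $q=0$ the first one holds by symmetry, and if the second failed, $G$ would decrease near $0$.

Let $\beta=\infty$ and suppose that $m$ is constant near $T$. For small $s$, the Cole--Hopf formula expresses $u_x(T-s,x)$ as the mean of $\operatorname{sign}(x+W_s)$ under the weight $e^{m|x+W_s|}$. Hence $1-u_x(T-s,x)^2\ge c_1>0$ for $|x|\le\sqrt s$. The drift of $X$ is bounded, so Girsanov's theorem and H\"older's inequality give $\mathbb P(|X_{T-s}|\le\sqrt s)\ge c_2s^{3/4}$. Thus $1-\Gamma(T-s)\ge c_1c_2s^{3/4}$. This makes $G$ negative near $1$, which contradicts Theorem \ref{criterion}. Therefore $\sup S_\infty=1$.

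Finally, suppose that $b=\min S_\beta>0$. Then $m=0$ on $[0,\xi'(b))$, so $\Gamma\circ\xi'$ is strictly convex on $[0,b]$ by \eqref{ito}. It fixes $0$ and $b$, so its slope at $b$ exceeds $1$. This contradicts \eqref{stab}.
\end{proof}

For the next three lemmas, assume that $\beta<\infty$ and that $m$ is a step function. Let $\delta_i>0$ be its jumps and $t_i\in[0,T)$ their times, with the convention $m(0-)=0$. For $t>0$, write the density of $X_t$ as $\rho=e^{mu-V}$, and set
\begin{equation}\label{variables}
\begin{gathered}
B=u_x,\qquad C=u_{xx},\qquad c=mC,\qquad z=-\frac{C_x}{2C},\\
Q=z_x-c,\qquad P=V_{xx},\qquad A=V_x+z-mB .
\end{gathered}
\end{equation}
The functions $B,z,A$ are odd in $x$, and the others are even. We will often use
\[
c_x=-2zc,\qquad z_x=Q+c,\qquad A_x=P+Q .
\]

\begin{lemma}\label{reg}
The functions $C$ and $1-|B|$ are bounded above and below by positive multiples of $e^{-2\beta|x|}$. The function $z$ and all its $x$-derivatives are bounded. For $t$ bounded away from $0$, so are $V_x-x/t$ and all its $x$-derivatives. Between the jumps of $m$, the function $e^{-V}$ solves the heat equation, and at time $t_i$ the function $V$ increases by $\delta_iu$.
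\end{lemma}

\begin{proof}
Put $y=e^{-2\beta x}$ and $u=x+\varphi(t,y)$, so that $\varphi(T,y)=\beta^{-1}\log(1+y)$. If $m>0$ is constant on $[t,t+s)$, the Cole--Hopf formula reads
\[
e^{m\varphi(t,y)}=\E\exp\big(mW_s+m\varphi(t+s,ye^{-2\beta W_s})\big).
\]
If $m=0$, it reads $\varphi(t,y)=\E\varphi(t+s,ye^{-2\beta W_s})$. These formulas preserve $u_{xx}>0$, $\varphi_y(t,0)>0$ and the boundedness of $\varphi-\beta^{-1}\log(1+y)$. By induction over the steps, every $y$-derivative of $\varphi$ is bounded and continuous on $[0,T]\times[0,\infty)$. Indeed, for $y\le1$ we differentiate under the expectation, and for $y\ge1$ we use the boundedness of the $x$-derivatives of $u$. So $C/y=4\beta^2(\varphi_y+y\varphi_{yy})$ is positive on $[0,T]\times[0,1]$, and it is continuous there with all its $y$-derivatives. This proves the claims on $C$, $B$ and $z$.

On each step, $X$ is the Doob transform of Brownian motion by $e^{mu}$. Therefore
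\[
e^{-V(t,x)}=\frac{e^{-x^2/(2t)}}{\sqrt{2\pi t}}\ \E\Big[\exp\Big(-\sum_{t_i\le t}\delta_i\,u(t_i,W_{t_i})\Big)\,\Big|\,W_t=x\Big].
\]
This gives the last sentence of the lemma. Given $W_t=x$, the variable $W_{t_i}$ equals $t_ix/t$ plus a Brownian bridge that does not depend on $x$. So the $x$-derivatives of the logarithm of the conditional expectation are sums of cumulants of bounded variables, and they are bounded.
\end{proof}

\begin{lemma}\label{shape}
For $0<t<T$ and $x\ge0$,
\[
Q\ge0,\qquad-2zQ\le Q_x\le zQ,\qquad P\ge\frac1t,\qquad-2zP\le P_x\le0 .
\]
Consequently $z\ge mB\ge0$ and $A\ge x/t$ for $x\ge0$.
\end{lemma}

The lower bounds on $Q_x$ and $P_x$ are the two inequalities that we add to those of \cite{Lop}.

\begin{proof}
We use the parabolic maximum principle on $\R$ or $[0,\infty)$, for bounded functions, with a drift of at most linear growth and a bounded zeroth order coefficient. Lemma \ref{reg} supplies these bounds.

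We first go backward in time. On a step of $m$, put
\[
\cL=-\partial_t-\tfrac12\partial_x^2+(2z-mB)\partial_x .
\]
Differentiating \eqref{pde}, we obtain in turn
\[
\cL z=2cz,\qquad\cL Q=-(2Q+c)Q,\qquad\cL Q_x=-(6Q+2c)Q_x+2czQ .
\]
Also $\cL(zQ)=z\cL Q+Q\cL z-z_xQ_x=(c-2Q)zQ-(Q+c)Q_x$. So the odd functions $U_1=zQ-Q_x$ and $U_2=Q_x+2zQ$ satisfy
\begin{equation}\label{U12}
\cL U_1+(5Q+c)U_1=3zQ^2,\qquad\cL U_2+(8Q+4c)U_2=12(Q+c)zQ .
\end{equation}
Set $m(T)=\beta$. At time $T$ we have $z=\beta\tanh\beta x$, and so $Q=U_1=U_2=0$. When $m$ drops by $\delta$, the functions $Q$, $U_1$, $U_2$ increase by $\delta C$, $3\delta zC$, $0$ respectively. The equation for $Q$ thus gives $Q\ge0$ at all times, and then $z\ge mB\ge0$ for $x\ge0$. The right sides in \eqref{U12} are now nonnegative for $x\ge0$. Hence $U_1,U_2\ge0$ there.

We next go forward in time. On a step of $m$, put $\cM=\partial_t-\frac12\partial_x^2+V_x\partial_x$. The heat equation for $e^{-V}$ gives
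\[
\cM V_x=0,\qquad\cM P=-P^2,\qquad\cM P_x=-3PP_x .
\]
On the first step $P=1/t$, and a jump adds $-2\delta_izC$ to $P_x$. Hence $P_x\le0$ for $x\ge0$. Since $\int_0^x(P-1/t)$ is bounded in $x$, this forces $P\ge1/t$, and so $A\ge x/t$.

The equation for $z$ can be rewritten as $\cM z=(A+z)z_x-Q_x$. Using $\cM(zP)=P\cM z-zP^2-z_xP_x$, we find that the odd function $U_3=P_x+2zP$ satisfies
\[
\cM U_3+(3P+2z_x)U_3=4zP^2+2P\big[(A+3z)z_x-Q_x\big].
\]
The right side is nonnegative for $x\ge0$, because $Q_x\le zQ\le zz_x$. On the first step $U_3=2z/t$, and the jumps of $m$ do not change $U_3$. Hence $U_3\ge0$ for $x\ge0$.
\end{proof}

\begin{lemma}\label{inB}
Fix $0<t<T$. The ratios $z/B$ and $A/B$ are nondecreasing in $x>0$, and
\begin{equation}\label{twothirds}
z\ge\frac23\,\frac{BC}{1-B^2}\qquad\text{for }x\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Use $B\in(-1,1)$ as the variable, so that $\partial_x=C\partial_B$. We have $(Q/C)_x=U_2/C$ and $(P/C)_x=U_3/C$. So $z_B=m+Q/C$ and $A_B=(P+Q)/C$ are nondecreasing on $[0,1)$. Thus $z$ and $A$ are convex in $B\ge0$ and vanish at $0$, which proves the first claim.

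Write $C=\chi(B)$, so that $\chi'=-2z$. The function $-\chi''\chi^{3/2}=2z_x\sqrt C$ is nonincreasing for $B\ge0$, since
\[
(z_x\sqrt C)_x=-\sqrt C\,(U_1+3zc).
\]
For $\chi_*(B)=(1-B^2)^{2/3}$, on the other hand, the function
\[
g(B):=-\chi_*''\chi_*^{3/2}=\tfrac43\big(1-\tfrac13B^2\big)(1-B^2)^{-1/3}
\]
is positive and nondecreasing on $[0,1)$. The ratio $v=\chi/\chi_*$ is even, and it tends to $0$ at $B=1$ by Lemma \ref{reg}.

Suppose that $v'>0$ somewhere in $(0,1)$. Then $v$ has a local minimum $B_1$ and a local maximum $B_2$ with $0\le B_1<B_2<1$ and $v(B_1)<v(B_2)$. The signs of $v''$ at these points give
\[
(-\chi''\chi^{3/2})(B_1)\le v(B_1)^{5/2}g(B_1)<v(B_2)^{5/2}g(B_2)\le(-\chi''\chi^{3/2})(B_2),
\]
a contradiction. So $v'\le0$ on $[0,1)$, which is \eqref{twothirds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riccati}]
Assume at first that $\beta<\infty$ and that $m$ is a step function. Fix $t$ inside a step. Let $\av{\cdot}$ and $\Cov$ denote the mean and covariance for the probability density $\rho C^2/\Gamma'$ on $\R$. This density has Gaussian tails, and its logarithmic derivative is $-(A+3z)$. Hence
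\begin{equation}\label{ibp}
\av{f_x}=\av{(A+3z)f}
\end{equation}
whenever $f$ and $f_x$ grow at most polynomially. We will also use Chebyshev's association inequality: two nondecreasing functions of $|x|$ have nonnegative covariance under any probability measure.

\smallskip
\emph{Step 1: an identity for $\ell''$.} Put
\[
\Phi=2z^2-c,\qquad\Psi=zA+z^2-Q,\qquad J=z^2+c-2Q .
\]
We have $u_{xxx}=-2zC$ and $u_{xxxx}=2(\Phi-Q)C$. So \eqref{ito} and \eqref{ito3} become $\ell'=2\av\Phi$ and
\begin{equation}\label{third}
\Gamma'''/\Gamma'=\av{16z^4-64cz^2+10c^2-16z^2Q+8cQ+4Q^2}.
\end{equation}
We claim that
\begin{equation}\label{identity}
\ell''=\Cov(\Phi,A^2-P)+\Cov(J,\Psi)+2\av{Q^2-QzA}.
\end{equation}
Taking $f=z$ and $f=A$ in \eqref{ibp} gives
\begin{equation}\label{means}
\av\Psi=-\av\Phi,\qquad\av{A^2-P}=\av{Q-3zA}.
\end{equation}
Since $Q-3zA-J=\Phi-3\Psi$, it follows that $\av{A^2-P-J}=4\av\Phi$. So the products of means in the two covariances contribute $-4\av\Phi^2=-(\ell')^2$ to the right side of \eqref{identity}.

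Next, $\Phi_x=z(4Q+6c)$, and \eqref{ibp} with $f=\Phi A$ gives
\[
\av{\Phi(A^2-P)}=\av{zA(4Q+6c-3\Phi)+\Phi Q}.
\]
Therefore
\[
\av{\Phi(A^2-P)+J\Psi+2Q^2-2QzA}
=\av{zA(10c-5z^2)+z^4+cz^2-z^2Q-2cQ+4Q^2}.
\]
By \eqref{ibp} with $f=cz$ and $f=z^3$,
\[
\av{czA}=\av{c^2+cQ-5cz^2},\qquad\av{z^3A}=\av{3z^2Q+3cz^2-3z^4}.
\]
Substituting these two relations gives the right side of \eqref{third}. As $\ell''=\Gamma'''/\Gamma'-(\ell')^2$, the claim follows.

\smallskip
\emph{Step 2: absorbing the negative term.} By Lemma \ref{shape}, the functions $z^2$, $-c$, $A^2$ and $-P$ are nondecreasing in $|x|$. So are $J$ and $\Psi$, because for $x\ge0$,
\[
J_x=2U_1\ge0,\qquad\Psi_x=z_x(A+2z)+zP+U_1\ge0 .
\]
Dropping nonnegative covariances from \eqref{identity}, we get
\begin{equation}\label{drop}
\ell''\ge2\Cov(z^2,A^2)+2\av{Q^2-QzA}.
\end{equation}

Now apply Chebyshev's inequality under the probability measure $\av{B^2\,\cdot\,}/\av{B^2}$, first to the pair $(z/B)^2$, $A^2$ and then to the pair $(A/B)^2$, $B^2$. Lemma \ref{inB} allows this, and the result is
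\[
\av{z^2A^2}\ge\frac{\av{z^2}\av{B^2A^2}}{\av{B^2}}\ge\av{z^2}\av{A^2}\frac{\av{B^4}}{\av{B^2}^2}.
\]
Under $\av\cdot$, the variable $|B|$ has density proportional to $\rho C$ on $[0,1)$. This density is nonincreasing, since $(\log\rho C)_x=-(A+z)$. So the law of $|B|$ is a mixture of uniform laws on intervals $[0,Y]$, and
\[
\av{B^4}=\tfrac15\E Y^4\ge\tfrac15(\E Y^2)^2=\tfrac95\av{B^2}^2 .
\]
Thus $\Cov(z^2,A^2)\ge\frac49\av{z^2A^2}$, and \eqref{drop} yields
\begin{equation}\label{square}
\ell''\ge\tfrac12\av{(2Q-zA)^2}+\tfrac7{18}\av{z^2A^2}.
\end{equation}

\smallskip
\emph{Step 3: the mean of $2Q-zA$.} The first relation in \eqref{means} gives
\[
\av{2Q-zA}=\ell'+\av{zA+2z^2}.
\]
Let $\zeta=BC/(1-B^2)$ and $\omega=C^2/(1-B^2)$. Both are bounded, and $\zeta_x=\omega-2z\zeta+2\zeta^2$. By \eqref{ibp}, $\av{\zeta A}=\av{\omega-5z\zeta+2\zeta^2}$. By \eqref{twothirds}, $zA\ge\frac35\zeta A$. Hence
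\[
\av{zA+2z^2}\ge\tfrac35\av\omega+\av{2z^2-3z\zeta+\tfrac65\zeta^2}\ge\tfrac35\av\omega,
\]
because the quadratic form is positive definite. By Jensen's inequality,
\[
\av\omega\ge\av{1/\omega}^{-1}=\frac{\Gamma'}{1-\Gamma}.
\]
We insert these bounds in \eqref{square} and use $|A|\ge|x|/t$ in its last term. This gives
\begin{equation}\label{closed}
\ell''\ge\frac12\Big(\ell'+\frac35\,\frac{\Gamma'}{1-\Gamma}\Big)_+^2+\frac{7\,\E\big[X_t^2\,u_{xxx}(t,X_t)^2\big]}{72\,t^2\,\Gamma'} .
\end{equation}

\smallskip
\emph{Step 4: the general case.} Let $\beta$ and $\gamma$ be arbitrary, with $m$ constant near $t$. Choose finite $\beta_j\to\beta$ and step functions $\gamma_j\in\mathcal K_{\beta_j}$ with $\gamma_j\to\gamma$ in $L^1$, such that $m_j=m$ near $t$. By \eqref{ito}, \eqref{ito3} and the convergence recalled at the start of this section, every term of \eqref{closed} passes to the limit.

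The last term of \eqref{closed} is positive. Indeed, the law of $X_t$ is equivalent to Lebesgue measure, and $u_{xxx}(t,\cdot)$ does not vanish identically because $u_x$ is bounded and not constant. This proves \eqref{ric}.
\end{proof}

\section{Criteria for an interval in the Parisi measure}\label{Secint}

Again let $\beta\in(0,\infty]$ and $\gamma\in\mathcal K_\beta$ be arbitrary, and put $C_0(t)=u_{xx}(t,0)$. The next theorem shows that a fast decay of $\Gamma'$ at one time forces a fast decay of $1-\Gamma$ at all later times.

\begin{theorem}\label{hazard}
The function $C_0$ is nondecreasing on $[0,T)$, and $m\le C_0\le\beta$. Moreover,
\begin{equation}\label{haz}
-\frac{\Gamma''}{\Gamma'}\le2C_0^2\quad\text{almost everywhere},\qquad
C_0^2\le\frac{2\,\Gamma'}{1-\Gamma}\quad\text{everywhere}.
\end{equation}
\end{theorem}

\begin{proof}
Assume first that $\beta<\infty$ and that $m$ is a step function. Differentiating \eqref{pde} twice at $x=0$ gives $C_0'=Q(t,0)\,C_0\ge0$. Also $C_0(T)=\beta$. Since $z\ge0$ for $x\ge0$, we have $C\le C_0$.

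In the variable $B\in[0,1)$, consider
\[
\theta(B)=\frac{C}{1-B^2}=\frac{\int_B^12b\,\big(z(b)/b\big)\,db}{\int_B^12b\,db}.
\]
By Lemmas \ref{shape} and \ref{inB}, $z(b)/b$ is nondecreasing and at least $m$. So $\theta$ is nondecreasing, and $\theta\ge\theta(0)=C_0\ge m$. In particular,
\begin{equation}\label{C0}
\Gamma'=\E C^2\ge C_0^2\,\E(1-B^2)^2 .
\end{equation}
For $t>0$ and $x\ge0$, write
\[
(1-B^2)\,\rho\,dx=\frac{\rho\sqrt{1-B^2}}{\theta}\cdot\frac{dB}{\sqrt{1-B^2}} .
\]
The first factor on the right is nonincreasing, because
\[
\big(\log(\rho\sqrt{1-B^2})\big)_x=(m-\theta)B-V_x\le0 .
\]
The second is a multiple of the arcsine law, under which $1-B^2$ has mean $1/2$. Chebyshev's inequality therefore gives
\[
\E(1-B^2)^2\ge\tfrac12\,\E(1-B^2)=\tfrac12(1-\Gamma).
\]
With \eqref{C0}, this is the second bound in \eqref{haz}. It extends to $t=0$ by continuity.

By approximation, this bound, the monotonicity of $C_0$, and the inequalities $u_{xx}\le C_0$ and $m\le C_0\le\beta$ hold for all $\beta$ and $\gamma$. Finally, \eqref{ito} gives
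\[
-\Gamma''\le2m\,\E u_{xx}^3\le2C_0^2\,\Gamma' .\qedhere
\]
\end{proof}

\section{A special case: $n$ components}\label{Secn}

Let $\xi(q)=\sum_{i=1}^n\lambda_{p_i}q^{p_i}$ with $n\ge2$ and positive weights. In the following range of degrees, Descartes' rule reduces the concavity of $1/\xi''$ to a single inequality.

\begin{theorem}\label{descartes}
Suppose that $p_1=2$ and $4\le p_2<\dots<p_n\le2p_2-2$. Then $2(\xi''')^2-\xi''\xi''''$ has exactly one positive root $q_*$, and no gap of $S_\beta$ is contained in $[0,q_*]$. In particular, if
\[
2\xi'''(1)^2\le\xi''(1)\,\xi''''(1),
\]
then $S_\beta$ is connected for every $\beta\in(0,\infty]$.
\end{theorem}

\begin{proof}
Write $\xi''=\sum_ia_iq^{k_i}$ with $k_i=p_i-2$ and $a_i>0$. Then
\[
q^2\big(2(\xi''')^2-\xi''\xi''''\big)=\sum_{i=1}^n\sum_{j=2}^na_ia_j\,k_j(2k_i-k_j+1)\,q^{k_i+k_j}.
\]
Since $2\le k_2\le k_n\le2k_2$, the terms with $i=1$ are negative and have degree at most $2k_2$. The terms with $i\ge2$ are positive and have degree at least $2k_2$. So the coefficients change sign exactly once. By Descartes' rule there is exactly one positive root $q_*$, and the polynomial is negative on $(0,q_*)$. Hence $\cD<0$ on $(0,\min(q_*,1))$, and we apply Theorem \ref{gap}, which is proved in the next section. The displayed inequality in the statement says that $q_*\ge1$.
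\end{proof}

\section{Proof of Theorems \ref{dichotomy}, \ref{gap}, \ref{interval} and Corollaries \ref{exponent}, \ref{alg}}\label{Secproof}

Throughout this section $\gamma=\gamma_\beta$.

\begin{proof}[Proof of Theorem \ref{gap}]
Let $(a,b)$ be a gap. Then $m$ is constant on $(\xi'(a),\xi'(b))$. By \eqref{stab}, $\Gamma$ is an increasing bijection from $[\xi'(a),\xi'(b)]$ onto $[a,b]$. Define $\psi=\Gamma'\circ\Gamma^{-1}$ on $[a,b]$. At corresponding points we have $\psi'=\ell'$ and $\psi\psi''=\ell''$. So Theorem \ref{riccati} reads
\begin{equation}\label{psi}
\frac{\psi''}{\psi}>\frac12\Big(\frac{\psi'}{\psi}+\frac3{5(1-q)}\Big)_+^2,\qquad a<q<b .
\end{equation}
By \eqref{stab}, $\psi\xi''\le1$ at $a$ and at $b$. On the other hand,
\[
\int_a^b\frac{dq}{\psi(q)}=\xi'(b)-\xi'(a)=\int_a^b\xi''(q)\,dq,
\]
so $\psi\xi''\ge1$ somewhere in $(a,b)$. Hence $\log(\psi\xi'')$ has a local maximum at some $q\in(a,b)$. At this point,
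\[
\frac{\psi'}\psi=-\frac{\xi'''}{\xi''},\qquad
\frac{\psi''}{\psi}\le\frac{2(\xi''')^2-\xi''\xi''''}{(\xi'')^2}.
\]
Substituting in \eqref{psi} gives $\cD(q)>0$, and in particular $(1/\xi'')''(q)>0$.

Now suppose that $\cD\le0$ on $(0,1)$. Then there is no gap. By Lemma \ref{ends}, $S_\infty=[0,1)$, and for $\beta<\infty$ we have $S_\beta=[0,q_\beta]$ with $0\le q_\beta<1$.

If $q_\beta=0$, then $m\equiv\beta$ and $\Gamma'(0)=C_0(0)^2=\beta^2$, so \eqref{stab} gives $\beta^2\xi''(0)\le1$. If $q_\beta>0$, we differentiate $\Gamma(\xi'(q))=q$ at $0$ and get
\begin{equation}\label{zero}
1=\xi''(0)\,C_0(0)^2\le\beta^2\xi''(0).
\end{equation}
This settles the cases $\beta^2\xi''(0)\ne1$. For each probability measure $\mu$, the value $\cP_\beta(\beta\mu([0,\cdot]))$ is continuous in $\beta$. So the point mass at $0$ is still the minimizer when $\beta^2\xi''(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interval}]
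By \eqref{stab}, $\Gamma\circ\xi'$ is the identity near $q$. Differentiating twice gives $\Gamma'\circ\xi'=1/\xi''$ and $(\Gamma''/\Gamma')\circ\xi'=-\xi'''/(\xi'')^2$ near $q$. Theorem \ref{hazard} and the continuity of $C_0$ now give
\[
\frac{\xi'''(q)}{\xi''(q)^2}\le2C_0(\xi'(q))^2\le2C_0(\xi'(r))^2\le\frac{4\,\Gamma'(\xi'(r))}{1-\Gamma(\xi'(r))}\le\frac4{(1-r)\,\xi''(r)} .
\]
The last inequality is \eqref{stab} at $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Suppose that $\Lambda\le1/5$. Taking $r=q$ in the definition of $\Lambda$ gives $\xi'''(q)\le\xi''(q)/(5(1-q))$. So the positive part in $\cD$ is at least $2\xi'''$, and $\cD\le-\xi''\xi''''\le0$. Part (1) follows from Theorem \ref{gap}.

Suppose that $\Lambda>4$, and fix $0<q\le r<1$ for which \eqref{four} fails. By Theorem \ref{interval}, $S_\infty\ne[0,1)$, so $S_\infty$ has a gap.

Now let $\beta<\infty$, and suppose that $S_\beta$ has no gap. Then $S_\beta=[0,q_\beta]$, and $q_\beta\le r$ by Theorem \ref{interval}. We show that $\beta$ is bounded.

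If $\xi''(0)>0$, note that $m=\beta$ at time $\xi'(q_\beta)$. Theorem \ref{hazard} and \eqref{stab} give
\[
\beta^2\le\frac2{(1-q_\beta)\,\xi''(q_\beta)}\le\frac2{(1-r)\,\xi''(0)} .
\]
If $\xi''(0)=0$, then $q_\beta=0$, since otherwise \eqref{zero} would hold. So $\gamma_\beta\equiv\beta$. Comparing with $\gamma\equiv0$, we obtain
\[
\frac{\log2}\beta+\frac{\beta\,\xi(1)}2=\cP_\beta(\gamma_\beta)\le\cP_\beta(0)\le\frac{\log2}{\beta}+\sqrt T .
\]
In both cases $\beta$ is bounded, which proves part (2).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{exponent} and \ref{alg}]
If $\kappa\ge1$ and $(\xi'')^{-\kappa}$ is concave, then so is its $1/\kappa$-th power $1/\xi''$, and Theorem \ref{gap} applies.

Let $\kappa<1$ and $0<a<1$. The function $\xi''(q)=(1-aq)^{-1/\kappa}$ has positive Taylor coefficients and radius of convergence $1/a$, so it defines a mixture. For this mixture $(\xi'')^{-\kappa}$ is affine. Letting $q\downarrow0$ and taking $r=a$, we get
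\[
\Lambda\ge\frac a\kappa\,(1-a)(1-a^2)^{-1/\kappa},
\]
which tends to infinity as $a\uparrow1$. By Theorem \ref{dichotomy}, $S_\infty$ has a gap when $a$ is close to $1$. For $1/2<\kappa<1$, the function $(\xi'')^{-1/2}=(1-aq)^{1/(2\kappa)}$ is strictly concave. This proves Corollary \ref{exponent}.

If $\cD\le0$ on $(0,1)$, then $\gamma_\infty$ is strictly increasing by Theorem \ref{gap}. This is Assumption 2 of \cite{EMS}, and under that assumption the first claim of Corollary \ref{alg} is \cite[Corollary 2.2]{EMS}.

Finally, let $\Lambda>4$ and $\beta=\infty$. The proof of Theorem \ref{interval} used only that $\Gamma\circ\xi'$ is the identity near $q$ and that \eqref{stab} holds at $r$. So $\Gamma\circ\xi'$ is not the identity on $[0,1)$. Since $0\in S_\infty$, we have $G(0)=0$. Hence $\Gamma(\xi'(q))<q$ on some interval $[a,b)$ with $0<a<b<1$. By Theorem \ref{criterion}, for small $\varepsilon>0$,
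\[
\mathrm{ALG}\le\cP_\infty\big(\gamma_\infty+\varepsilon\mathbf 1_{[a,b)}\big)<\cP_\infty(\gamma_\infty)=\mathrm{OPT}.\qedhere
\]
\end{proof}

\end{document}
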